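# Basic analogues of Graf's addition formula without integrality conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koelink's $q$-analogue of Graf's addition formula is extended from Al-Salam–Chihara polynomials to functions of arbitrary complex degree, and the region of convergence is determined. Letting the degree tend to $-\infty$ yields the addition formula for the Hahn–Exton $q$-Bessel function. These identities are confluent forms of a bilateral addition formula for Askey–Wilson functions with ten free parameters. That formula also contains the bilinear generating function of Koelink and Van der Jeugt and Bailey's ${}_6\psi_6$-sum.

## 1. Introduction and formulation of results

Graf's addition formula for the Bessel function $J_\nu$ states that, for $|ye^{\pm i\psi}|<|x|$,
$$
J_\nu\Bigl(\sqrt{x^2+y^2-2xy\cos\psi}\Bigr)\Bigl(\frac{x-ye^{-i\psi}}{x-ye^{i\psi}}\Bigr)^{\nu/2}=\sum_{n\in\mathbb Z}J_{\nu+n}(x)J_n(y)e^{in\psi},
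\tag{1.1}
$$
cf. [14, §11.3].

In two of its $q$-analogues the exponential is replaced by a quotient of special functions. These are Al-Salam–Chihara polynomials in Koelink's formula [8, (1.6)], and Hahn–Exton $q$-Bessel functions in the formula of Koelink and Swarttouw [11, (1.4)]. Whether the second formula is a limit of the first was left open in [8, §5]. For other addition formulas for $q$-Bessel functions see [1], [13].

Both formulas write a product of two functions as a sum of products of three, as does the Biedenharn–Elliott identity, cf. [4]. The most general series of this type known to us is the nine-parameter bilinear generating function of Koelink and Van der Jeugt [12, Thm. 3.3]. It is one-sided, and two of its three factors are polynomials. Groenevelt [3, §8] gives related integrals of Askey–Wilson functions against an Askey–Wilson polynomial. Sums of products of ${}_1\varphi_1$- and ${}_2\varphi_1$-series with parameters tied to $q$-lattices occur in [5, §6].

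This paper gives two addition formulas in which no factor has to be a polynomial and no parameter has to be an integer. They are stated below and proved in §2 and §3. In §4 we recover the formulas of [8], [11] and [12], and §5 describes what is not settled here.

We follow Gasper and Rahman [2] for $q$-series, with $0<q<1$. We abbreviate $p=q^{1/2}$, $(a)_k=(a;q)_k$ and $\theta(a)=(a,q/a)_\infty$, so that
$$
\theta(aq^n)=(-a)^{-n}q^{-\binom n2}\theta(a),\qquad \theta(1/a)=-\theta(a)/a .
\tag{1.2}
$$
An entry $ax^\pm$ stands for the two entries $ax,\ a/x$, and $ax^\pm y^\pm$ stands for four entries. Several arguments of $\theta$ denote a product, and $a/bc$ means $a/(bc)$. The Askey–Wilson and Al-Salam–Chihara polynomials in $\frac12(x+x^{-1})$ are
$$
P_n(x;a,b,c,d)=a^{-n}(ab,ac,ad)_n\,{}_4\varphi_3\Bigl({q^{-n},abcdq^{n-1},ax^\pm\atop ab,\ ac,\ ad};q,q\Bigr),\qquad S_n(x;a,b)=P_n(x;a,b,0,0).
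$$
They are symmetric in their parameters. We use the entire functions
$$
F(A,B;c;z)=(c,z)_\infty\,{}_2\varphi_1(A,B;c;q,z),\qquad G(t;c;y)=(c)_\infty\,{}_1\varphi_1(t;c;q,y).
$$
A limit case of [2, (III.3)] gives
$$
F(A,0;c;z)=G(c/A;c;Az).
\tag{1.3}
$$
With $c=q^{\nu+1}$, Koelink's formula reads
$$
\begin{aligned}
(q)_\infty F(ax^\pm;c;z)\,S_m(x;qa/c,b)=\sum_{n=-m}^\infty&(-az)^nq^{\binom n2}\,G(q^{-m};q^{1+n};a^2zq^{m+n+1}/c)\\
&\times F(abq^{m+n},0;cq^n;z)\,S_{m+n}(x;a,b).
\end{aligned}
\tag{1.4}
$$
It is proved in [8] for $m\in\mathbb Z_+$, $|x|=1$ and $|a|,|b|,|z|<1$. Our first result frees the parameter $q^m$.

**Theorem 1.1.** *Let $A,B\in\mathbb C$ and $c,d,z,w\in\mathbb C^*$, and put $\tau=ABw/d$, $\zeta=z/w$, $\eta=qd\zeta/c$. If $|d|<1$ and $|\eta|<1$, then*
$$
\begin{aligned}
&(q)_\infty F(A,B;c;z)\,F(qA/c,qB/c;qd/c;cw/q)\\
&\qquad=\sum_{n\in\mathbb Z}q^{n^2}\zeta^n\,G(\tau;q^{1+n};\eta q^n)\,G(cw/q;cq^n;\zeta q^{1+n})\,F(A,B;d;wq^{-n}),
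\end{aligned}
\tag{1.5}
$$
*with absolute and locally uniform convergence. If $\tau=q^{-m}$ with $m\in\mathbb Z_+$, the terms with $n<-m$ vanish and both conditions can be dropped. If $(\tau,\eta,d,z,cw/q)_\infty\,\theta(c,\zeta)\ne0$, both conditions are necessary for convergence.*

For the second result put
$$
\mathcal W(a;b_1,\dots,b_5)=\frac{(z,aq/b_1,\dots,aq/b_5)_\infty}{(aq)_\infty}\,{}_8W_7(a;b_1,\dots,b_5;q,z),\qquad z=\frac{a^2q^2}{b_1\cdots b_5},
$$
$$
E(u,v\,|\,y_1,y_2,y_3,y_4)=\mathcal W\bigl(pu^2vy_2y_3;\ puy_2y_1^\pm,\ puy_3y_4^\pm,\ pvy_2y_3\bigr).
\tag{1.6}
$$
The function $E$ extends holomorphically to $(\mathbb C^*)^6$, see Lemma 3.1. Up to infinite products it is the general Askey–Wilson function $\phi_{y_3}(y_1;puy_2;pu/y_2,pvy_4;py_4/v\,|\,q)$ of [9, §2].

For $u_i,v_i,x_i\in\mathbb C^*$, $i=1,2,3$, we set $\rho=pu_1v_1v_2$ and
$$
T(s)=\frac{(ps^\pm/u_1v_1)_\infty}{(qs^{2},qs^{-2})_\infty}\,E(u_1,v_2|s,v_1,x_3,u_2)\,E(v_1,u_3|s,u_1,x_2,v_3)\,E(v_2^{-1},u_3^{-1}|s,u_2,x_1,v_3),
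$$
$$
\Pi(x)=\frac{E(u_1,x|x_3,u_2,u_3,x_2)\,E(v_1,x|x_3,v_2,v_3,x_2)}{(pxx_2^\pm x_3^\pm)_\infty}.
$$

**Theorem 1.2.** *Let $s\in\mathbb C^*$ with $s^2\notin q^{\mathbb Z}$, let $x_1^2\ne1$, and assume*
$$
|px_1^{\pm}x_2^{\pm}x_3^{\pm}|<1\quad\text{for all choices of signs.}
\tag{1.7}
$$
*Then, with absolute convergence,*
$$
\sum_{n\in\mathbb Z}T(sq^n)=\Bigl(q,\frac{pv_2x_3^\pm}{v_1},\frac{pu_3x_2^\pm}{u_1}\Bigr)_\infty\sum_{x=x_1,\,1/x_1}\frac{\theta(\rho u_3/x)}{\theta(x^{-2})}\Bigl(\frac{pv_3^\pm}{v_2x},\frac{pu_2^\pm}{u_3x}\Bigr)_\infty\Pi(x).
\tag{1.8}
$$
*If moreover $\theta(u_3^2)(pu_3^\pm x_2^\pm/u_1)_\infty\neq0$, we have the addition formula*
$$
\Bigl(q,\frac{pv_2x_3^\pm}{v_1},\frac{pv_3^\pm}{v_2x_1}\Bigr)_\infty\theta\Bigl(\frac{pu_2^\pm}{\rho}\Bigr)\,\Pi(x_1)
=\sum_{u=u_3,\,1/u_3}\frac{\theta(u/\rho x_1)}{\theta(u^2)}\,\frac{(pux_1u_2^\pm)_\infty}{(pux_2^\pm/u_1)_\infty}\sum_{n\in\mathbb Z}T(sq^n)\Big|_{u_3=u}.
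\tag{1.9}
$$
*For generic parameters, (1.7) is also necessary for convergence.*

In particular, the sum in (1.8) does not depend on the lattice $sq^{\mathbb Z}$.

## 2. Proof of the addition formula for basic Bessel functions

As in [8], we expand the first factor in powers of $z$. The role of the connection coefficients used there is taken by the following lemma. Its first formula is a fractional $q$-integral, whose Hahn–Exton case is [11, (4.3)].

**Lemma 2.1.** *For $0<|d|<1$, $\lambda\ne0$ and $r\in\mathbb Z_+$,*
$$
F(\lambda A,\lambda B;\lambda d;w/\lambda)=\sum_{k=0}^\infty\frac{(\lambda,ABw/d)_k}{(q)_k}\,d^kF(A,B;d;wq^k),
\tag{2.1}
$$
$$
(A,B)_r\,w^rF(Aq^r,Bq^r;dq^r;w)=\sum_{i=0}^r\frac{(q^{-r},w)_i}{(q)_i}\,q^iF(A,B;d;wq^i).
\tag{2.2}
$$

*Proof.* By analyticity we may assume that $AB\ne0$ and that $w$ is small. Put $\tau=ABw/d$. By [2, (III.3)], the left side of (2.1) is
$$
F(d/A,d/B;\lambda d;\tau)=(\tau)_\infty\sum_{j}\frac{(d/A,d/B)_j}{(q)_j}(\lambda dq^j)_\infty\tau^j .
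$$
Insert $(\lambda dq^j)_\infty=(dq^j)_\infty\sum_k(\lambda)_k(dq^j)^k/(q)_k$, sum over $j$ first, and apply [2, (III.3)] again. This gives (2.1).

For (2.2), expand each $F$ on the right as a ${}_2\varphi_1$-series with index $j$. The sum over $i$ is then $\sum_i(q^{-r})_iq^{i(j+1)}/(q)_i=(q^{j+1-r})_r$. This vanishes for $j<r$ and equals $(q)_j/(q)_{j-r}$ otherwise. ∎

Jackson's transformation [2, (III.4)] can be written as
$$
F(A,B;c;z)=\sum_{j=0}^\infty\frac{(-1)^jq^{\binom j2}}{(q)_j}(cq^j,Azq^j)_\infty\prod_{i=0}^{j-1}(z-Azq^i)(B-cq^i).
\tag{2.3}
$$
Hence $F$ is an entire function of the four quantities $B$, $c$, $z$ and $Az$.

**Lemma 2.2.** *The series in (1.5) converges absolutely for $|d|<1$, $|\eta|<1$. The convergence is locally uniform in $(B,w,Aw,c,d,\zeta)$, also at $w=0$. For $\tau=q^{-m}$ the terms with $n<-m$ vanish and the same holds without the two conditions.*

*Proof.* By (1.2), for $M>0$ and $l\in\mathbb Z$,
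$$
(-Mq^l)_\infty\le\theta(-Mq^l)=\theta(-M)M^{-l}q^{-\binom l2}.
\tag{2.4}
$$
We also use $\binom j2-Nj=\binom{j-N}2-\binom{N+1}2$. Below $N\geq0$, and $C$ denotes locally uniform constants.

In the expansion (2.3) of $F(A,B;d;wq^{-N})$, the finite product is at most $(Lq^{-N})^j$ with $L=(|w|+|Aw|)(|B|+|d|)$. Apply (2.4) with $M=K>\max(L,|Aw|)$. This gives
$$
|F(A,B;d;wq^{-N})|\le CK^Nq^{-\binom{N+1}2}.
\tag{2.5}
$$
Next,
$$
G(t;cq^{-N};yq^{-N})=q^{-\binom{N+1}2}\sum_{j}\frac{(t)_j}{(q)_j}(-y)^jq^{\binom{j-N}2}(cq^{j-N})_\infty .
$$
By (2.4) this is at most $CM^Nq^{-\binom{N+1}2}$ in modulus whenever $M>\max(|c|,|y|)$. For $c=q$ only the terms $j=N+l$ with $l\ge0$ survive, and
$$
G(\tau;q^{1-N};\eta q^{-N})=(-\eta)^Nq^{-\binom{N+1}2}\sum_{l=0}^\infty\frac{(\tau)_{N+l}}{(q)_{N+l}}(-\eta)^lq^{\binom l2}(q^{1+l})_\infty .
\tag{2.6}
$$
The last sum tends to $(\tau,\eta)_\infty$ as $N\to\infty$. It vanishes if $\tau=q^{-m}$ and $N>m$.

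For $n\ge0$ both $G$-factors in (1.5) are bounded, so by (2.5) the $n$-th term is at most $C|K\zeta|^nq^{\binom n2}$. For $n=-N$ the factor $F$ is bounded, and the term is at most $C|dM/c|^N$ for any $M>\max(|c|,q|\zeta|)$. Since $|d|<1$ and $|\eta|<1$, we can choose $M<|c/d|$. ∎

*Proof of Theorem 1.1.* First assume $|z|<1$, $|d|<1$ and $|qd|<|cw|$. Use (2.1) with $\lambda=q^{1-r}/c$ and with $(Aq^r,Bq^r,dq^r,wq^{-r})$ in place of $(A,B,d,w)$. Applying (2.2) to each term gives
$$
\begin{aligned}
&(A,B)_rF(qA/c,qB/c;qd/c;cw/q)\\
&\qquad=\frac{q^{r^2}}{w^r}\sum_{k=0}^\infty\sum_{i=0}^r\frac{(q^{1-r}/c,\tau)_k}{(q)_k}\,d^k\,\frac{(q^{-r},wq^{k-r})_i}{(q)_i}\,q^iF(A,B;d;wq^{k+i-r}).
\end{aligned}
$$
Multiply by $(q,z,cq^r)_\infty z^r/(q)_r$ and sum over $r$. On the left we obtain the left side of (1.5).

On the right put $l=r-i$ and $n=l-k$, and use
$$
(q^{1-r}/c)_k(cq^r)_\infty=(-q^{1-r}/c)^kq^{\binom k2}(cq^{n+i})_\infty,\qquad \frac{(q^{-r})_i}{(q)_r}=\frac{(-1)^iq^{\binom i2-ri}}{(q)_l},
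$$
$$
(wq^{k-r})_i=(q^{n+1}/w)_i\,(-w)^iq^{\binom i2-i(n+i)}.
$$
The right side becomes
$$
(q,z)_\infty\sum_{k,l,i\ge0}q^{n^2}\zeta^n\cdot\frac{(\tau)_kq^{\binom k2}(-\eta q^n)^k}{(q)_k(q)_{l}}\cdot\frac{(q^{n+1}/w)_i(cq^{n+i})_\infty z^i}{(q)_i}\cdot F(A,B;d;wq^{-n}).
\tag{2.7}
$$

We check that (2.7) converges absolutely. With $M=\max(|c|,|q/w|)$, its general term is at most
$$
C\,q^{\binom l2}|\eta|^l|z|^i\cdot q^{\binom{n+1}2}|c/qd|^n\,(-Mq^n)_\infty\,|F(A,B;d;wq^{-n})| .
$$
For $n=-N<0$, the part after the dot is at most $C|dM/c|^N$ by (2.4), and $|dM/c|<1$. For $0\le n\le l$ it grows at most exponentially in $l$ by (2.5). So the triple series may be rearranged.

For fixed $n$, the sum over $k$, multiplied by $(q)_\infty$, is $G(\tau;q^{1+n};\eta q^n)$. The sum over $i$, multiplied by $(z)_\infty$, is $F(q^{n+1}/w,0;cq^n;z)$. By (1.3) this equals $G(cw/q;cq^n;\zeta q^{1+n})$.

Thus (1.5) holds on a non-empty open set. By Lemma 2.2 it extends to the connected domain $|d|<1$, $|\eta|<1$. For $w=dq^{-m}/AB$ it extends in the same way to all non-zero $A,B,c,d,z$.

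It remains to prove necessity. Put $g_n=(-1)^nq^{\binom n2}G(cw/q;cq^n;\zeta q^{1+n})$. The $q$-binomial theorem and the triple product identity give, for $|s|>\max(|c|,q|\zeta|)$,
$$
\sum_{n\in\mathbb Z}g_ns^n=\frac{(q,cz/s)_\infty\,\theta(s)}{(c/s,\,q\zeta/s)_\infty}.
$$
Under the non-vanishing assumption, this function has poles at $s=c$ and $s=q\zeta$. By (2.6), the term $n=-N$ of (1.5) is
$$
(d/c)^Ng_{-N}\,(\tau,\eta,d)_\infty\,(1+o(1)).
$$
If these terms tend to zero, then $\sum_{N>0}g_{-N}s^{-N}$ has no pole in $|s|\ge|c/d|$. Hence $|c|<|c/d|$ and $q|\zeta|<|c/d|$, which are the two conditions. ∎

## 3. Proof of the addition formula for Askey–Wilson functions

The first two lemmas restate known properties of the Askey–Wilson function, cf. [6], [10], in the normalisation (1.6).

**Lemma 3.1.** *The function $E$ is holomorphic on $(\mathbb C^*)^6$ and near $u=0$, and $E(0,v|y_1,y_2,y_3,y_4)=(qv^2)_\infty$. It is invariant under each inversion $y_i\mapsto1/y_i$, and*
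$$
E(u,v|y_1,y_2,y_3,y_4)=E(u,v|y_4,y_3,y_2,y_1)=E(v,u|y_1,y_4,y_3,y_2).
\tag{3.1}
$$

*Proof.* We have
$$
\mathcal W=(z)_\infty\sum_{k=0}^\infty z^k\,\frac{1-aq^{2k}}{(aq^k)_\infty(q)_k}\prod_{i=1}^5(b_i)_k(aq^{k+1}/b_i)_\infty .
$$
For $k\ge K$ the coefficient of $z^k$ equals $\phi(q^k)$. Here $\phi(t)=\sum_j\phi_jt^j$ is holomorphic for $|t|\le q^{K-1}$ and depends holomorphically on the parameters, provided $K$ is large. The tail is therefore $\sum_j\phi_j(zq^j)^K/(1-zq^j)$, and its poles in $z$ are cancelled by $(z)_\infty$.

So $\mathcal W$ is meromorphic, with poles at most at $a\in q^{-\mathbb Z_+}$. Bailey's transformation [2, (III.23)] reads
$$
\mathcal W(a;b_1,\dots,b_5)=\mathcal W(\lambda;\lambda b_1/a,\lambda b_2/a,\lambda b_3/a,b_4,b_5),\qquad \lambda=qa^2/b_1b_2b_3 .
$$
Hence the poles also lie in $\lambda\in q^{-\mathbb Z_+}$. The intersection has codimension two, so there are no poles.

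In (1.6) the quantities $a$, $b_i$ and $aq/b_i$ are polynomials in $u$, so the same expansion applies near $u=0$. At $u=0$ the $q$-binomial theorem gives $(qv^2)_\infty$.

The first equality in (3.1) and the inversions of $y_1$ and $y_4$ are visible in (1.6). Bailey's transformation with $b_4,b_5=puy_2y_1^\pm$ inverts $y_3$, and then $y_2$ can be inverted as well. With $b_4=puy_3/y_4$ and $b_5=pvy_2y_3$ it gives $E(v,u|y_1,1/y_4,y_3,y_2)$. ∎

**Lemma 3.2.** *If $s=puy_2q^j$ with $j\in\mathbb Z_+$, then*
$$
E(u,v|s,y_2,x,y_4)=\bigl(pvx^\pm/y_2,\ q^{j+1}u^2,\ psvy_4^\pm\bigr)_\infty\Bigl(\frac{-v}{py_2}\Bigr)^{j}q^{-\binom j2}P_j(x;puy_4^\pm,py_2v^\pm).
\tag{3.2}
$$
*For arbitrary $s\neq 0$ and $x^2\notin q^{\mathbb Z}$,*
$$
\Bigl(\frac{psy_2^\pm}u,\frac{psy_4^\pm}v\Bigr)_\infty E(u,v|s,y_2,x,y_4)=\sum_{\xi=x,\,1/x}\frac{\theta(s/uv\xi)}{\theta(\xi^{-2})}\Bigl(\frac{puy_4^\pm}\xi,\frac{pvy_2^\pm}\xi\Bigr)_\infty E(s,\xi|u,y_2,v,y_4).
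\tag{3.3}
$$

*Proof.* Formula (3.2) is Watson's transformation [2, (III.18)] with
$$
(b,c,d,e,q^{-n})=(pvy_2x,\ puxy_4,\ puy_2s,\ pux/y_4,\ puy_2/s).
$$
Bailey's three-term transformation [2, (III.37)] reads
$$
\begin{aligned}
&\theta\Bigl(\frac{def}a\Bigr)\Bigl(\frac{bd}a,\frac{be}a,\frac{bf}a,\frac qc\Bigr)_\infty\mathcal W(a;b,c,d,e,f)\\
&\quad=\theta\Bigl(\frac ba\Bigr)\Bigl(\frac{aq}{de},\frac{aq}{df},\frac{aq}{ef},\frac{a^2q^2}{bcdef}\Bigr)_\infty\mathcal W\Bigl(\frac{ef}c;\frac{aq}{bc},\frac{aq}{cd},\frac{ef}a,e,f\Bigr)\\
&\qquad+\frac ba\,\theta\Bigl(\frac{bdef}{a^2}\Bigr)\Bigl(d,e,f,\frac{aq}{bc}\Bigr)_\infty\mathcal W\Bigl(\frac{b^2}a;b,\frac{bc}a,\frac{bd}a,\frac{be}a,\frac{bf}a\Bigr).
\end{aligned}
$$
Take $a=pu^2vy_2x$, $b=puy_2s$, $c=puy_2/s$, $d=pvy_2x$, $e=puxy_4$ and $f=pux/y_4$. Then $def/a=qx^2$ and $b/a=s/uvx$. The two functions on the right are $E(x,s|v,1/y_2,u,y_4)$ and $E(s,1/x|u,y_2,1/v,y_4)$. Lemma 3.1 and (1.2) now give (3.3). ∎

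The idea of the next lemma, viewing a bilateral sum as an elliptic function of its lattice, is familiar from the theory of Jackson integrals, cf. [7].

**Lemma 3.3.** *Under (1.7), the series $\Sigma(s)=\sum_{n\in\mathbb Z}T(sq^n)$ converges absolutely and locally uniformly in all ten variables for $s^2\notin q^{\mathbb Z}$. Its sum is independent of $s$. If (1.7) fails, the series diverges for generic parameters.*

*Proof.* Put $\sigma=pu_1v_1$, and let $\Delta(s)=(1-s^2)(qs^\pm/\sigma)_\infty/\theta(s^2)$ be the first factor of $T(s)$. For $n\ge0$, (1.2) gives
$$
\theta(s^2)\Delta(sq^n)=(1-s^2q^{2n})(q^{1+n}s/\sigma,\ q/s\sigma)_\infty\,(s\sigma)_n\,(-qs^3/\sigma)^nq^{3\binom n2}.
$$
By (3.3), (1.2) and Lemma 3.1, we have for $x^2\notin q^{\mathbb Z}$ and $n\to\infty$
$$
E(u,v|sq^n,y_2,x,y_4)=\Bigl(\frac{-uv}s\Bigr)^nq^{-\binom n2}\sum_{\xi=x,\,1/x}\xi^n\Bigl(\frac{\theta(s/uv\xi)(puy_4^\pm/\xi,pvy_2^\pm/\xi)_\infty}{(\xi^{-2})_\infty}+O(q^n)\Bigr),
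$$
locally uniformly. The three products $uv$ occurring in $T$ multiply to $\sigma/p$. Writing $X_i=\max(|x_i|,|x_i|^{-1})$, we obtain
$$
|\theta(s^2)T(sq^n)|\le C\,(pX_1X_2X_3)^n,\qquad n\ge0.
$$
Each $\theta(s^2)T(sq^n)$ is holomorphic on $(\mathbb C^*)^{10}$. By the maximum principle, locally uniform convergence therefore persists at $x_i=\pm1$. Negative $n$ are covered by $T(1/s)=T(s)$.

If no $x_i$ lies on the unit circle, we may assume that all $|x_i|>1$. Then $T(sq^n)/(px_1x_2x_3)^n$ tends to a product of infinite $q$-shifted factorials, which is generically non-zero. This proves the statement on divergence.

The function $\Sigma$ is meromorphic on $\mathbb C^*$ and satisfies $\Sigma(qs)=\Sigma(s)=\Sigma(1/s)$. It has at most simple poles, at the points $s_0$ with $s_0^2\in q^{\mathbb Z}$. At such a point
$$
\Sigma(s_0e^t)=\Sigma(s_0^{-1}e^{-t})=\Sigma(s_0e^{-t}),
$$
and an even function of $t$ has no simple pole at $t=0$. Thus $\Sigma$ is holomorphic and $q$-periodic, hence constant. ∎

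To evaluate the constant we use the bilinear generating function of Koelink and Van der Jeugt [12, Thm. 3.3]. In their notation take $(a,b,c,d)=(pu_1u_2^\pm,pv_1v_2^\pm)$, $(a',b',c',d')=(pu_1u_3^\pm,pv_1v_3^\pm)$, $e^{i\theta}=x_3$, $e^{i\phi}=x_2$ and $t=px$. With $s_j=\sigma q^j$ and Lemma 3.1, their result becomes
$$
\Pi(x)=\sum_{j=0}^\infty(px)^jK_j\,E(s_j,x|v_2,u_2,u_3,v_3),
\tag{3.4}
$$
$$
K_j=\frac{(1-s_j^2)(q^{j+1}u_1^2,q^{j+1}v_1^2)_\infty}{(q)_j(\sigma^2q^j)_\infty}\,P_j(x_3;pu_1u_2^\pm,pv_1v_2^\pm)\,P_j(x_2;pu_1u_3^\pm,pv_1v_3^\pm).
$$
It is valid for $|px|<1$ and
$$
0<u_1,v_1<1/p,\qquad |u_i|=|v_i|=|x_i|=1\quad(i=2,3).
\tag{3.5}
$$

*Proof of Theorem 1.2.* Both sides of (1.8) are holomorphic on the connected domain given by (1.7) and $x_1^2\ne1$. It therefore suffices to consider parameters satisfying (3.5), with $p<|x_1|<1/p$ and $\sigma^2\notin q^{\mathbb Z}$. By Lemma 3.3 we may take $s=\sigma$.

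Then $\Delta(s_j)=0$ for $j<0$. For $j\ge0$, (1.2) gives
$$
\Delta(s_j)=\frac{(q)_\infty(1-s_j^2)}{(q)_j(\sigma^2q^j)_\infty}\,(-\sigma^2)^jq^{j^2+\binom j2}.
$$
Both the first and the second function $E$ in $T(s_j)$ are of the form (3.2). Their product equals the two polynomials in $K_j$ multiplied by
$$
\Bigl(\frac{pv_2x_3^\pm}{v_1},\frac{pu_3x_2^\pm}{u_1},q^{j+1}u_1^2,q^{j+1}v_1^2\Bigr)_\infty\Bigl(\frac{v_2u_3}{p\sigma}\Bigr)^jq^{-2\binom j2}\cdot(ps_jv_2u_2^\pm,\ ps_ju_3v_3^\pm)_\infty .
$$
The factor after the dot is exactly the one required in (3.3) for the third function $E$. Together they give
$$
\sum_{x=x_1,\,1/x_1}\Bigl(\frac{-x}{\rho u_3}\Bigr)^jq^{-\binom j2}\,\frac{\theta(\rho u_3/x)}{\theta(x^{-2})}\Bigl(\frac{pv_3^\pm}{v_2x},\frac{pu_2^\pm}{u_3x}\Bigr)_\infty E(s_j,x|v_2,u_2,u_3,v_3).
$$
Since $\rho=\sigma v_2$, the monomials in the last three displays multiply to $(px)^j$. So $T(s_j)$ is the right side of (1.8) with each $\Pi(x)$ replaced by the $j$-th term of (3.4). Summing over $j$ proves (1.8).

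To obtain (1.9), insert (1.8) into its right side. Note that $\Pi$ is invariant under $u_3\mapsto1/u_3$, and that
$$
\frac{\theta(u/\rho x_1)}{\theta(u^2)}=-\frac{\theta(\rho x_1/u)}{\rho x_1}\cdot\frac u{\theta(u^2)},
$$
where $u/\theta(u^2)$ changes sign under $u\mapsto1/u$. The two contributions to the coefficient of $\Pi(1/x_1)$ therefore cancel.

The coefficient of $\Pi(x_1)$ is the infinite product on the left of (1.9), without the theta functions, multiplied by $-u_3D/\bigl(\rho x_1\theta(u_3^2,x_1^{-2})\bigr)$. Here
$$
D=\theta\bigl(pu_2(u_3x_1)^\pm,\rho(u_3/x_1)^\pm\bigr)-\theta\bigl(pu_2(u_3/x_1)^\pm,\rho(u_3x_1)^\pm\bigr)=\frac\rho{u_3x_1}\,\theta(pu_2\rho^\pm,u_3^2,x_1^2)
$$
by the addition formula for theta functions [2, (11.4.3)]. By (1.2) the multiplier equals $\theta(pu_2^\pm/\rho)$. ∎

## 4. Special and limiting cases

### Koelink's formula for complex degree

For $m\in\mathbb C$ and a fixed branch of $(-b)^m$, define
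$$
S_m(x;a,b)=\frac{(-b)^mq^{m(m-1)/2}}{(qx^\pm/b)_\infty}\,F(ax^\pm;qa/b;q^{1-m}/ab).
\tag{4.1}
$$
For $m\in\mathbb Z_+$, Heine's transformation [2, (III.2)] turns the right side into
$$
(bx)_m\,x^{-m}\,{}_2\varphi_1(q^{-m},a/x;q^{1-m}/bx;q,qx/b),
$$
which is the Al-Salam–Chihara polynomial.

In (1.5) take $A=ax$, $B=a/x$, $d=qa/b$ and $w=q^{1-m}/ab$, so that $\tau=q^{-m}$ and $\eta=a^2zq^{m+1}/c$. By (4.1) and (1.3) we obtain the following.

*Formula (1.4), with the sum taken over $\mathbb Z$, holds for every complex $m$, provided that $|qa|<|b|$, $|a^2zq^{m+1}|<|c|$ and $(qx^\pm/b)_\infty\neq0$. For $m\in\mathbb Z_+$ it holds for all $a,b,z\in\mathbb C$ and $c,x\in\mathbb C^*$.*

### The Hahn–Exton addition formula as a limit case

Fix $a,c,d,\xi,\zeta\in\mathbb C^*$ with $|d|<1$ and $|\eta|<1$. In (1.5) put $A=ax$, $B=a/x$, $w=\xi/ax$ and $z=\zeta w$, and let $x\to\infty$. Then $q^{-m}=\tau\to0$, so this is the limit $\operatorname{Re}m\to-\infty$ of the extended formula (1.4).

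By (2.3) and (1.3), $F(A,B;c;z)\to G(0;c;y)$ whenever $B,z\to0$ and $Az\to y$. Lemma 2.2 allows us to pass to the limit under the sum, and we find
$$
(q)_\infty G(0;c;\xi\zeta)\,G(0;qd/c;\xi)=\sum_{n\in\mathbb Z}q^{n^2}\zeta^nG(0;q^{1+n};\eta q^n)\,G(0;cq^n;\zeta q^{1+n})\,G(0;d;\xi q^{-n}).
$$
The Hahn–Exton function is $J_\nu(z;q)=z^\nu G(0;q^{\nu+1};qz^2)/(q)_\infty$. The choice $c=q^{\nu+1}$, $d=q^{\mu+1}$, $\xi=q^{\lambda+1}$, $\zeta=R^2q^\nu$ gives
$$
J_\nu(Rq^{\frac{\lambda+\nu}2};q)\,J_{\mu-\nu}(q^{\frac\lambda2};q)=\sum_{n\in\mathbb Z}J_n(Rq^{\frac{\mu+n}2};q)\,J_{\nu+n}(Rq^{\frac{\nu+n}2};q)\,J_\mu(q^{\frac{\lambda-n}2};q)
$$
for $\operatorname{Re}\mu>-1$ and $0<|R^2q^{1+\mu}|<1$. This is [11, (1.4)] with the same convergence conditions, their factor $q^{y/2}$ being absorbed into $R$. The assumption $\lambda\in\mathbb Z$ made there is not needed.

### Confluent forms of the Askey–Wilson addition formula

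The proof in §3 shows that at $s=pu_1v_1$ the addition formula (1.9) reduces to (3.4), term by term. We now check that (1.4) and (1.5) are termwise limits of (3.4). Both have already been proved, so no interchange of limit and sum is required.

In (3.4), with $x_1$ as the argument of $\Pi$, put $x_3=x$ and
$$
\frac{pu_1}{u_2}=a,\quad \frac{pv_1}{v_2}=b,\quad pv_1v_2=b',\quad px_1x_2=\frac ca,\quad \frac{px_1u_2}{u_3}=z,\quad x_2=pv_1v_3q^m,\quad pu_1u_2=\frac{px_1}{x_2}=\varepsilon,
$$
where $m\in\mathbb Z_+$ and $|z|<1$. Let $\varepsilon\to0$. From (1.6) with $y_2=1/u_2$, $y_3=u_3$, from (3.2), and from the definition of $P_j$, we get
$$
\begin{aligned}
E(u_1,x_1|x_3,u_2,u_3,x_2)&\to F(ax^\pm;c;z),\\
E(s_j,x_1|v_2,u_2,u_3,v_3)&\to F(abq^j,ab'q^j;cq^{j-m};z),\\
\frac{E(v_1,x_1|x_3,v_2,v_3,x_2)}{(px_1x_2^\pm x_3^\pm)_\infty}&\to(bb'q^m)_\infty(-c/qa)^mq^{-\binom m2}P_m(x;qa/c,b,b',0),\\
(px_1)^jP_j(x_2;pu_1u_3^\pm,pv_1v_3^\pm)&\to(bb')_j(-az)^jq^{\binom j2}\,{}_2\varphi_1(q^{-j},q^{-m};bb';q,qc/a^2z).
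\end{aligned}
$$
Put $j=m+n$ and reverse the terminating series. Then (3.4) goes over into
$$
F(ax^\pm;c;z)P_m(x;qa/c,b,b',0)=\sum_{n\ge-m}(-az)^nq^{\binom n2}L_n\,F(abq^{m+n},ab'q^{m+n};cq^n;z)\,P_{m+n}(x;a,b,b',0),
$$
$$
L_n=\sum_{i=0}^m\frac{(q^{-m},bb'q^{m-i})_i}{(q)_i(q)_{n+i}}\,q^{\binom i2}\bigl(-a^2zq^{m+n+1}/c\bigr)^i .
$$
The case $b'=0$ is (1.4).

Alternatively take $b=d/a$ and $b'=q^{1-m}/aw$, divide by $(-b')^mq^{\binom m2}$, and let $m\to\infty$. Then $(q)_\infty L_n\to G(\tau;q^{1+n};\eta q^n)$. By [2, (III.12)] and (2.3),
$$
(-b')^{-m-n}q^{-\binom{m+n}2}P_{m+n}(x;a,b,b',0)\to F(ax^\pm;d;wq^{-n}),
$$
and similarly on the left side. The result is (1.5).

### Bailey's sum

Suppose that $pu_1u_2x_3=pv_1v_3x_2=pv_3x_1/v_2=1$. Then the term $x=1/x_1$ in (1.8) vanishes, and each of the five remaining ${}_8W_7$-series reduces to its first term. With $(t_1,t_2,t_3,t_4)=(p/u_1v_1,\ pv_2/u_2,\ pu_3/v_3,\ p/u_3v_3)$, formula (1.8) becomes
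$$
\sum_{y\in sq^{\mathbb Z}}\frac{(t_1y^\pm,t_2y^\pm,t_3y^\pm,t_4y^\pm)_\infty}{(qy^2,qy^{-2})_\infty}=\frac{(q)_\infty\prod_{i<j}(t_it_j/q)_\infty}{(t_1t_2t_3t_4/q^3)_\infty}.
$$
This is Bailey's ${}_6\psi_6$-sum [2, (II.33)].

## 5. Concluding remark

Label the edges of a simplex with vertices $0,\dots,4$ by $s=\{0,4\}$, $u_i=\{0,i\}$, $v_i=\{4,i\}$ and $x_i=\{1,2,3\}\setminus\{i\}$. The five functions $E$ in $T$ and $\Pi$ then correspond to the five tetrahedra. So Theorem 1.2 has the form of the Biedenharn–Elliott identity with all ten labels arbitrary complex numbers. We have not derived it from a quantum group.

The limit proposed in [8, §5] has been obtained only after continuing (1.4) in $m$. It requires $q^{-m}\to0$, which lies outside the original range $m\in\mathbb Z_+$. We make no claim about limits taken within that range.
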